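\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\Cy}{\mathcal C}

\title{Nonexistence of solutions for indefinite fractional parabolic equations without a boundedness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider nonnegative, possibly unbounded, ancient solutions of
$$\partial_tu+(-\Delta)^su=x_1u^p\quad\mbox{in }\R^n\times(-\infty,T),$$
where $0<s<1$ and $p>1$. If $p$ is Sobolev subcritical, we prove that every such solution vanishes. For arbitrary $p>1$ we obtain the same conclusion if, on each bounded subset of $\{x_1>0\}$, the solution grows no faster than a fixed small power of $|t|$ as $t\to-\infty$. In particular, for no $p>1$ is there a positive stationary or time-periodic solution, bounded or not. This extends the Liouville theorem of Chen, Wu and Wang for bounded entire solutions. The main tool is a local monotonicity estimate, obtained by moving spheres of large radius.
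\end{abstract}

\section{Introduction}

The fractional Laplacian describes diffusion with long jumps, and its value at a point depends on the behavior of the function in the whole space. Symmetry and monotonicity results for equations involving it are usually proved by moving planes, either after the extension of Caffarelli and Silvestre \cite{CS} or directly \cite{CLL}. In unbounded domains these arguments need information on the solution at infinity, which must be assumed or else produced by a Kelvin transform.

This paper concerns the indefinite equation
\begin{equation}\label{main}
Hu:=\partial_tu+(-\Delta)^su=x_1u^p,\qquad (x,t)\in\R^n\times(-\infty,T),
\end{equation}
where $n\ge1$, $0<s<1$, $1<p<\infty$, $T\le+\infty$, $x=(x_1,x')$, and
$$(-\Delta)^su(x,t)=C_{n,s}\,P.V.\int_{\R^n}\frac{u(x,t)-u(z,t)}{|x-z|^{n+2s}}\,dz.$$
We call $u$ \emph{admissible} if it is continuous and nonnegative in $\R^n\times(-\infty,T)$ and
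$$\int_I\int_{\R^n}\frac{u(x,t)}{(1+|x|)^{n+2s}}\,dx\,dt<\infty\quad\mbox{for each compact }I\subset(-\infty,T).$$
The last condition is what gives $Hu$ a meaning as a distribution. A \emph{solution} is an admissible function satisfying the equation in distributions. It is \emph{entire} if $T=+\infty$. This covers nonnegative classical solutions, that is, those with $u,u_t$ continuous and $u(\cdot,t)\in C^{1,1}_{loc}$ locally uniformly in $t$: for them, the equation at $x=0$ bounds the inner integral above.

Liouville theorems for indefinite equations are needed in a priori estimates, to exclude blow-up on the zero set of the weight. For
$$-\Delta u=x_1u^p\quad\mbox{in }\R^n,$$
nonexistence of positive solutions was proved by Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN} for $p<\frac{n+2}{n-1}$, by Lin \cite{Lin} for the critical exponent, and by Du and Li \cite{DL} for bounded solutions and all $p>1$. For the fractional equation
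\begin{equation}\label{ell}
(-\Delta)^su=x_1u^p\quad\mbox{in }\R^n,
\end{equation}
bounded positive solutions were excluded by Chen and Zhu \cite{CZ} for $s\ge\frac12$, and by Barrios, Del Pezzo, Garc\'ia-Meli\'an and Quaas \cite{BPGQ} and Chen, Li and Zhu \cite{CLZ} for $0<s<1$.

In the parabolic case, Pol\'a\v cik and Quittner \cite{PQ} treated bounded entire solutions for the Laplacian. The closest work to ours is that of Chen, Wu and Wang \cite{CWW}. They proved that a positive \emph{bounded entire} solution of \eqref{main} is increasing in $x_1$, and deduced that none exists. Their theorem has since been carried over to fractional time derivatives \cite{CG1}, to the operator $(\partial_t-\Delta)^s$ \cite{CG2}, and to mixed local and nonlocal operators \cite{WW}. These Liouville theorems are again stated for bounded solutions.

Our purpose is to dispense with boundedness. Put
$$\kappa=\frac{1+2s}{p-1},\qquad p_S=\frac{n+2s}{n-2s}\ \mbox{ if }n>2s,\qquad p_S=\infty\ \mbox{ if }n\le2s.$$
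Equation \eqref{main} is invariant under
\begin{equation}\label{scale}
u\mapsto\rho^\kappa u\big((0,x_0')+\rho x,\ t_0+\rho^{2s}t\big),\qquad\rho>0.
\end{equation}
The first result says that a solution is almost increasing in a cone of directions around $e_1=(1,0,\dots,0)$. Its hypotheses involve only a bounded cylinder, whose radius does not depend on the size $M$ of the solution.

\begin{theorem}\label{thm1}
Let $0<s<1$ and $p>1$. There is $\mu=\mu(s,p)>0$ such that, for any $L\ge3$ and $\varepsilon,\delta>0$, there are $R,A\ge1$ with the following property. Let $u$ be a solution of \eqref{main} with $T\ge\delta$, let $M\ge2^\kappa$, and assume that in $\overline{B_{2R}}\times[-AM^\mu,0]$
\begin{equation}\label{hyp}
u\le2^\kappa\ \mbox{ where }|x_1|\le\tfrac12,\qquad u\le M\ \mbox{ where }x_1\ge\tfrac12.
\end{equation}
Then $1+u(x,0)\le(1+\varepsilon)\big(1+u(y,0)\big)$ whenever
\begin{equation}\label{pairs}
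-1\le x_1<y_1,\qquad 2\le y_1\le L-1,\qquad |x'|\le1,\qquad |y'-x'|\le\frac{y_1-x_1}{R}.
\end{equation}
\end{theorem}

The second is our main result.

\begin{theorem}\label{thm2}
Let $0<s<1$ and $p>1$. There is $\theta=\theta(s,p)>0$ such that a solution $u$ of \eqref{main} vanishes identically in each of the following cases:
\begin{itemize}
\item[(i)] $p<p_S$;
\item[(ii)] $p$ is arbitrary and, for each fixed $R>0$,
\begin{equation}\label{growth}
\sup_{|x|\le R,\ x_1>0}x_1^\kappa\,u(x,t)=O(|t|^\theta)\quad\mbox{as }t\to-\infty.
\end{equation}
\end{itemize}
\end{theorem}

The constant in \eqref{growth} may depend on $R$ in any way. The condition therefore holds for every continuous function that is periodic in $t$, and we obtain the following.

\begin{corollary}\label{cor}
For all $0<s<1$ and $p>1$, equation \eqref{main} has no nontrivial time-periodic solution. In particular, \eqref{ell} has no positive solution, bounded or not.
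\end{corollary}

\begin{remark}
Case (ii) contains the nonexistence theorem of \cite{CWW}. To our knowledge, Corollary \ref{cor} is new for supercritical $p$ even for \eqref{ell}. It cannot be reduced to the bounded case by the usual blow-up argument, because $(-\Delta)^sU=U^p$ has bounded positive solutions in that range. We do not know whether \eqref{growth} can be dropped when $p\ge p_S$, and we have not tried to optimize $\theta$.
\end{remark}

We now describe the proofs. A reflection in a plane compares $u$ with its image on a half-space, and this is where boundedness enters in \cite{CWW}. We use instead the inversion in a sphere of radius about $R$, centered on $\{x_1=-R\}$. The weight is then positive only on a bounded cap of the ball. The idea of curving the geometry to localize a reflection argument near the zero set of a weight goes back to Chen and Li \cite{CL}, and the identities for inversions that we use are those of the method of moving spheres in integral form \cite{Li}.

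The difficulty is that no Kelvin transform preserves $H$. However, the fractional heat kernel has polynomial tails. As a consequence, an inversion that moves a point by a distance $d$ costs only a factor $1+O(d/R)$, and the increase of the weight $x_1$ pays for this. In Step 1 we split $u$ into the potentials of the positive and negative parts of $x_1u^p$ and a remainder. In Step 2 we show that a reflection inequality with error $\eta$, if it holds for a time $R^{2s}$, improves to one with error $\eta/2$. In Step 3 we spend this gain to enlarge the sphere. The sphere thus moves at a finite speed depending on $M$, which is the origin of \eqref{growth}.

For Theorem \ref{thm2}, we arrange \eqref{hyp} by a variant of the doubling argument of Pol\'a\v cik, Quittner and Souplet \cite{PQS}, run only among points close to $\{x_1=0\}$ in their own scale. Case (i) also needs a Liouville theorem for $HU=U^p$. Such theorems are due to Quittner \cite{Q} for $\partial_t-\Delta$ and to Guo, Ouyang and Xie \cite{GOX} for $(\partial_t-\Delta)^s$. We prove the version for $H$ by the level set method of \cite{GOX}.

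Theorem \ref{thm1} is proved in Section 2 and Theorem \ref{thm2} in Section 3. The Appendix, which does not depend on these sections, contains the auxiliary estimates and the Liouville theorem for $HU=U^p$.

\section{Monotonicity}

Write $F=x_1u^p=F^+-F^-$, and
$$Q_\rho(x,t)=B_\rho(x)\times(t-\rho^{2s},t],\qquad
\T_\rho(x,t)=\int_{t-\rho^{2s}}^t\int_{\R^n}\frac{u(z,\tau)}{(\rho+|z-x|)^{n+2s}}\,dz\,d\tau.$$
Let $G(x,t)=g_t(|x|)$ be the heat kernel of $(-\Delta)^s$. We use the following properties, which are justified in the Appendix. For $j\ge0$,
\begin{equation}\label{K1}
|D_x^jG|+t|\partial_tD_x^jG|\le C_j\,t\,(t^{\frac1{2s}}+|x|)^{-n-2s-j},\qquad
\int_0^\infty|g_t'(\rho)|\,dt\le C\rho^{2s-n-1}.
\end{equation}
Moreover, there is $N=N(n,s)>0$ such that, for $\beta\ge1$ and $0\le a\le b$,
\begin{equation}\label{K2}
g_t(\beta a)\ge\beta^{-N}g_t(a),\qquad g_t(\beta a)-g_t(\beta b)\ge\beta^{-N}\big(g_t(a)-g_t(b)\big)\ge0.
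\end{equation}
Fix a radially nonincreasing $\chi\in C_0^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and a smooth nonincreasing $\xi$ with $\xi=1$ on $[0,\frac12]$ and $\xi=0$ on $[\frac34,\infty)$. Set
$$\Gamma_\rho(x,t)=\chi(x/\rho)\,\xi(t/\rho^{2s})\,G(x,t)\quad(t>0),$$
and extend $G$ and $\Gamma_\rho$ by zero to $t\le0$. Convolutions are taken in space and time.

\medskip
\noindent{\bf Proof of Theorem \ref{thm1}.}
We shall choose a small $\eta\in(0,1)$, then a large $R$, and finally $A\ge R^{2s}$. Constants $C$ depend only on $n,s,p,L,\delta$. Put
$$J=[R^{2s}-AM^\mu,0],\qquad W=\{|x|\le R/8,\ -1\le x_1\le4L\},\qquad W^+=W\cap\{x_1\ge0\}.$$

\emph{Step 1. A decomposition of $u$.}
Apply Lemma \ref{integral}(a) in the ball $B_\rho((2\rho,x'))$, where $F\ge\rho u^p$. Moving the center by $C\rho$ changes $\T_\rho$ by a bounded factor, so
\begin{equation}\label{tail}
\T_\rho(x,t)\le C\quad\mbox{for }\rho\ge\tfrac14,\ |x_1|\le4L\rho,\ t\le0.
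\end{equation}
Lemma \ref{integral} with $\rho=|z_1|/2$ then gives
\begin{equation}\label{whitney}
\iint_{Q_{|z_1|/4}(z,\tau)}|F|\le C|z_1|^n\quad\mbox{for }|z_1|\ge\tfrac12,\ \tau\le0.
\end{equation}
We claim that
\begin{equation}\label{mass}
\iint_{Q_\rho(x,t)}|F|\le C\rho^{n+s}\quad\mbox{for }x\in W,\ t\in J,\ 1\le\rho\le R.
\end{equation}
By \eqref{hyp}, the region $|z_1|\le\frac12$ contributes at most $C\rho^{n-1+2s}$. For dyadic $\lambda\in[\frac12,5L\rho]$, the part of $Q_\rho(x,t)$ where $\lambda\le|z_1|\le2\lambda$ is covered by $C(\rho/\lambda)^{n-1+2s}$ cylinders as in \eqref{whitney}. It contributes at most
$$C\rho^{n-1+2s}\lambda^{1-2s}\le C\rho^{n-1+2s}\lambda^{1-s}.$$
Summing over $\lambda$ proves \eqref{mass}.

For fixed $t\in J$, write $u(\cdot,t)=v^+-v^-+h$, where
\begin{equation}\label{vpm}
v^\pm(x)=\int_0^{R^{2s}}\xi(\sigma/R^{2s})\int_{B_{R/4}}G(x-z,\sigma)F^\pm(z,t-\sigma)\,dz\,d\sigma.
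\end{equation}
By Lemma \ref{repr}, in $W$ we have $h=h_R+\Gamma_R*(F\mathbf 1_{\{|z|\ge R/4\}})$. In this convolution $|x-z|\ge R/8$, so that $\Gamma_R+R|\nabla\Gamma_R|\le CR^{-n}$. Hence \eqref{tail} and \eqref{mass} yield
\begin{equation}\label{h}
|h|+R|\nabla h|\le CR^s\quad\mbox{in }W.
\end{equation}

Now let $x\in W^+$. In $Q_{1/2}(x,t)$, \eqref{hyp} gives $F^-(z,\tau)\le C\max\{-z_1,0\}\le C|x-z|$. Thus $(G+|\nabla G|)F^-\le C(\sigma^{\frac1{2s}}+|x-z|)^{-n}$ there, and this function is integrable. Outside $Q_\rho(x,t)$ the kernel satisfies $G\le C\rho^{-n}$ and $|\nabla G|\le C\rho^{-n-1}$. Summing \eqref{mass} over dyadic shells and using $s<1$, we get
\begin{equation}\label{vminus}
v^-\le CR^s,\qquad|\nabla v^-|\le C\quad\mbox{in }W^+.
\end{equation}

\emph{Step 2. The reflection inequality improves itself.}
Let $P=(-R,P')$ with $|P'|\le3$, and let $R\le r\le R+L$. Denote
$$e(x)=\frac{x-P}{|x-P|},\qquad x^r=P+\frac{r^2}{|x-P|}\,e(x),\qquad d(x)=|x^r-x|,$$
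$$D_r=\{x\in B_r(P)\mid x_1\ge0\},\qquad
\Sigma_r=\{x\in B_r(P)\mid x_1\ge-1,\ x^r_1\ge|x_1|\}\supset D_r.$$
If $x\in\overline{B_r(P)}$ and $x_1\ge-1$, then $R-1\le|x-P|\le R+L$ and $|x'|\le C\sqrt R$. So for large $R$ we have $|x|+|x^r|\le C\sqrt R$, both $x$ and $x^r$ lie in $W$, and
\begin{equation}\label{geom}
d(x)\le5L,\quad \frac r{|x-P|}\le1+\frac{d(x)}R,\quad x_1^r-x_1\ge\frac{d(x)}2,\quad|(x^r)'-x'|\le\frac{Cd(x)}{\sqrt R}.
\end{equation}
Since $d(x)=r^2/|x-P|-|x-P|$, any two such points satisfy $|d(x)-d(z)|\le3|x-z|$. We work with
$$w=\log(1+u).$$

\begin{lemma}\label{improve}
If $\eta$ is small and $R$ is large depending on $\eta$, the following holds for all $P,r$ as above and all $t\in J$. If
$$w(z,\tau)-w(z^r,\tau)\le\eta\,d(z)\quad\mbox{for }z\in D_r,\ t-R^{2s}\le\tau\le t,$$
then
$$w(x,t)-w(x^r,t)\le\frac\eta2\,d(x)\quad\mbox{for }x\in\Sigma_r.$$
The choice of $\eta$ and $R$ is independent of $u$, $M$ and $A$.
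\end{lemma}

\begin{proof}
We first compare the right-hand sides. Write $\beta=\beta(z)=r/|z-P|$. We claim that, for $z,\tau$ as in the hypothesis,
\begin{equation}\label{source}
F(z,\tau)\le\beta^{-N}F(z^r,\tau)+C\eta^pd(z).
\end{equation}
Let $u_*=u(z^r,\tau)$ and $d=d(z)$. If $5L\eta\le1$, the hypothesis gives
$$u(z,\tau)\le u_*+2\eta d(1+u_*)\le C(u_*+\eta).$$
By the mean value theorem and Young's inequality, for small $\eta$,
$$u^p(z,\tau)\le u_*^p+Cd\,(\eta u_*^p+\eta u_*^{p-1}+\eta^p)\le\Big(1+\frac d{4L}\Big)u_*^p+C\eta^pd.$$
As $0\le z_1\le L$, it follows that $F(z,\tau)\le(z_1+\frac d4)u_*^p+C\eta^pd$. On the other hand, \eqref{geom} gives
$$\beta^{-N}z_1^r\ge z_1^r-\frac{4LNd}R\ge z_1+\frac d4$$
for large $R$. This proves \eqref{source}.

Next we compare the kernels. Fix $x\in\Sigma_r$, and put $y=x^r$ and $\alpha=r/|x-P|$. For $z\in B_r(P)\setminus\{P\}$ define $a\le b$ by
$$a=|x-z|,\qquad b^2=a^2+\frac{(r^2-|x-P|^2)(r^2-|z-P|^2)}{r^2}\le a^2+d(x)d(z).$$
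Expanding the squares shows that
$$|y-z|=\alpha b,\qquad|x-z^r|=\beta b,\qquad|y-z^r|=\alpha\beta a.$$
Let
$$K_\sigma(z)=G(x-z,\sigma)-\alpha^NG(y-z,\sigma),\qquad k_\sigma(z)=g_\sigma(a)-g_\sigma(b)\ge0.$$
By \eqref{K2},
$$K_\sigma(z)\le k_\sigma(z),\qquad K_\sigma(z^r)\le g_\sigma(\beta b)-g_\sigma(\beta a)\le-\beta^{-N}k_\sigma(z).$$
In particular, $K_\sigma\le0$ outside $B_r(P)$. The function $F^+$ vanishes in $B_r(P)\setminus D_r$. The cap $D_r$ and its image lie in $B_{R/4}\cap\{z_1\ge0\}$, and the inversion multiplies volume by $\beta^{2n}\ge1$. Therefore, at each time $t-\sigma$,
\begin{equation}\label{pairing}
\int_{B_{R/4}}K_\sigma F^+\,dz\le\int_{D_r}k_\sigma(z)\big(F(z)-\beta^{-N}F(z^r)\big)\,dz\le C\eta^p\int_{D_r}k_\sigma(z)\,d(z)\,dz.
\end{equation}

By \eqref{K1},
$$I(z):=d(z)\int_0^\infty k_\sigma(z)\,d\sigma\le Cd(z)\int_a^b\rho^{2s-n-1}\,d\rho.$$
If $a\le d(x)$, then $d(z)\le4d(x)$ and $a\le b\le C$, so $I(z)\le Cd(x)a^{s-n}$. If $a>d(x)$, then $d(z)\le C\min\{a,1\}$ and $b-a\le d(x)d(z)/a$, so
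$$I(z)\le Cd(x)\,a^{2s-n-2}\min\{a,1\}^2.$$
Since $0<s<1$, these bounds give $\int_{D_r}I\le Cd(x)$, uniformly in $R$. Inserting \eqref{pairing} in \eqref{vpm}, we obtain
$$v^+(x)\le\alpha^Nv^+(y)+C\eta^pd(x).$$
Here $\alpha^N-1\le Cd(x)/R$, and $v^+(y)\le u(y,t)+CR^s$ by \eqref{h} and \eqref{vminus}. Hence
\begin{equation}\label{plus}
v^+(x)-v^+(y)\le C(\eta^p+R^{s-1})\,d(x)\,\big(1+u(y,t)\big).
\end{equation}

For the negative part, let $\bar y=(y_1,x')\in W^+$. Since $y_1\ge|x_1|$, we have $|\bar y-z|\ge|x-z|$ whenever $z_1\le0$. Thus $v^-(\bar y)\le v^-(x)$, and by \eqref{vminus} and \eqref{geom},
\begin{equation}\label{minus}
v^-(y)-v^-(x)\le v^-(y)-v^-(\bar y)\le CR^{-1/2}d(x).
\end{equation}
Combining \eqref{h}, \eqref{plus} and \eqref{minus}, we arrive at
$$w(x,t)-w(y,t)\le\frac{u(x,t)-u(y,t)}{1+u(y,t)}\le C\big(\eta^p+R^{s-1}+R^{-1/2}\big)d(x).$$
Because $p>1$, the right-hand side is at most $\frac\eta2d(x)$ if $\eta$ is small and then $R$ is large.
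\end{proof}

Fix $\eta$ and $R\ge L$ as in the lemma, with $e^{5L\eta}\le1+\varepsilon$.

\medskip
\emph{Step 3. Moving the sphere.}
By \eqref{hyp}, \eqref{tail} and Lemma \ref{reg}, for $t\in J$ the function $w(\cdot,t)$ is $C^1$ in a neighborhood of $W^+$, and
\begin{equation}\label{holder}
\|\nabla w(\cdot,t)\|_{C^\gamma(W^+)}\le CM^{2q},
\end{equation}
where $\gamma,q$ depend only on $s,p$. We set $\mu=4q/\gamma$. Let $\hat D_r=\overline{B_r(P)}\cap\{x_1\ge0\}$ and
$$m(r,t)=\max_{x\in\hat D_r}\Big(-\int_0^1e(x)\cdot\nabla w\big(x+\sigma(x^r-x),t\big)\,d\sigma\Big).$$
For $r>R$, this is the supremum of $(w(x,t)-w(x^r,t))/d(x)$ over $D_r$.

For $r=R$, the set $D_R$ is empty and $\hat D_R=\{(0,P')\}$. The hypothesis of Lemma \ref{improve} is then void. Applying the lemma at $(-\epsilon,P')\in\Sigma_R$ and letting $\epsilon\to0$ gives the starting position
\begin{equation}\label{start}
m(R,t)\le\eta/2,\qquad t\in J.
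\end{equation}

Let $R\le\tilde r\le r\le R+L$. Every $x\in\hat D_r\setminus\hat D_{\tilde r}$ lies within $C_R\sqrt{r-\tilde r}$ of $\hat D_{\tilde r}$. This is clear if the radial projection of $x$ onto $\partial B_{\tilde r}(P)$ belongs to $\hat D_{\tilde r}$. If it does not, then
$$x_1\le r-\tilde r,\qquad |x'-P'|\le\sqrt{\tilde r^2-R^2}+\sqrt{r^2-\tilde r^2},$$
and we use the nearest point of $\hat D_{\tilde r}\cap\{x_1=0\}$. Since $e(x)$ and $x^r$ are Lipschitz in $(x,r)$, \eqref{holder} implies
\begin{equation}\label{cont}
m(r,t)\le m(\tilde r,t)+C_RM^{2q}(r-\tilde r)^{\gamma/2},\qquad t\in J.
\end{equation}
Let $\ell$ be the least positive integer with $C_RM^{2q}(L/\ell)^{\gamma/2}\le\eta/2$. Then $\ell\le A_0M^\mu$, with $A_0$ independent of $u$ and $M$. Choose $A=(A_0+1)R^{2s}$, so that $[-\ell R^{2s},0]\subset J$.

Given $r\in(R,R+L]$, put $r_j=R+j(r-R)/\ell$ and $t_j=-(\ell-j)R^{2s}$. We show by induction that
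$$m(r_j,t)\le\eta/2\quad\mbox{for }t_j\le t\le0,\quad j=0,\dots,\ell.$$
For $j=0$ this is \eqref{start}. If it holds for some $j<\ell$, then $m(r_{j+1},t)\le\eta$ on $[t_j,0]$ by \eqref{cont}. Lemma \ref{improve} therefore applies with radius $r_{j+1}$ at every $t\in[t_{j+1},0]$, and gives the claim for $j+1$. The last application of the lemma shows that
\begin{equation}\label{final}
w(x,0)-w(x^r,0)\le\frac\eta2\,d(x)\le\log(1+\varepsilon)\quad\mbox{for }x\in\Sigma_r.
\end{equation}

Finally, let $x,y$ satisfy \eqref{pairs}, and let $P$ be the point where the line through them meets $\{z_1=-R\}$. Then $|P'|\le1+(R+L)/R\le3$, and
$$R-1\le|x-P|<|y-P|,\qquad R+2\le|y-P|\le(R+L-1)\sqrt{1+R^{-2}}\le R+L.$$
Thus $r=\sqrt{|x-P||y-P|}$ lies in $(R,R+L]$, $y=x^r$, and $x\in\Sigma_r$. Inequality \eqref{final} is the assertion of Theorem \ref{thm1}.\qed

\section{Nonexistence}

Theorem \ref{thm1} carries a lower bound at one point to a ball of fixed radius far to the right. The weight is so large there that the solution would blow up before time $T$. To use this, we must find a point at which \eqref{hyp} holds after rescaling.

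\medskip
\noindent{\bf Proof of Theorem \ref{thm2}.}
Let $\theta=1/(2\mu)$, with $\mu$ from Theorem \ref{thm1}. It suffices to consider $T<\infty$. In Steps 1--3 we assume \eqref{growth} and $u\not\equiv0$, and reach a contradiction. In Step 4 we reduce case (i) to case (ii).

\medskip
\emph{Step 1. Choice of the constants.}
Define
$$\mathcal S=\{(x,t)\mid u(x,t)>0,\ |x_1|^\kappa u(x,t)\le1\},\qquad\rho(X)=u(X)^{-1/\kappa}\quad(X\in\mathcal S).$$
The definition of $\mathcal S$ is invariant under \eqref{scale}. The set is not empty. Indeed, if a point where $u>0$ is not in $\mathcal S$, then $|x_1|^\kappa u$ takes the value $1$ on the segment joining it to $\{x_1=0\}$. After translations in $x'$ and $t$, which preserve \eqref{growth}, we may assume that $\mathcal S$ contains a point $X_0$ with $x'=0$ and $t=-1$. Put
$$\rho_0=\rho(X_0),\qquad\delta=(T+1)\rho_0^{-2s}>0,\qquad\varepsilon=\tfrac1{10}.$$

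Let $R_1,A_1$ be given by Theorem \ref{thm1} for $L=5$, and let $r_*=1/R_1$. By Lemma \ref{integral}(a) there is $\Lambda\ge4$ such that every solution $\tilde u$ of \eqref{main} defined for $t<\delta$ satisfies
\begin{equation}\label{small}
\inf_{B_{r_*}(\Lambda e_1)}\tilde u(\cdot,0)\le C\big((\Lambda-1)\min\{r_*^{2s},\delta\}\big)^{-\frac1{p-1}}<\frac12.
\end{equation}
Let $R_2,A_2$ be given by Theorem \ref{thm1} for $L=\Lambda+2$, and set $R=\max\{R_1,R_2\}$, $A=\max\{A_1,A_2\}$. By \eqref{growth} and continuity, there is $K\ge1$ with
\begin{equation}\label{growth2}
x_1^\kappa u(x,t)\le K|t|^\theta\quad\mbox{for }|x|\le6R\rho_0,\ x_1>0,\ t\le-1.
\end{equation}
Put $A'=A(2^\kappa K)^\mu$.

\medskip
\emph{Step 2. Choice of the point.}
For $X=(x,t)\in\mathcal S$ with $t\le-1$, let
$$\lambda(X)=\sqrt{|t|}+A'\rho(X)^{2s},\qquad\mathcal N(X)=\overline{B_{2R\rho(X)}((0,x'))}\times[-\lambda(X)^2,t].$$
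Starting from $X_0$, choose $X_{j+1}\in\mathcal S\cap\mathcal N(X_j)$ with $\rho(X_{j+1})<\rho(X_j)/2$ as long as possible. Then $\rho(X_j)\le2^{-j}\rho_0$, so the increments of $x'$ and of $\sqrt{|t|}$ are summable. All the sets $\mathcal N(X_j)$ thus lie in one compact subset of $\overline{B_{6R\rho_0}}\times(-\infty,-1]$. Since $u$ is bounded there, the process stops at some $X^*=(x^*,t^*)$.

Write $\rho=\rho(X^*)$ and $\lambda=\lambda(X^*)$, and set
$$\tilde u(x,t)=\rho^\kappa u\big((0,(x^*)')+\rho x,\ t^*+\rho^{2s}t\big),\qquad M=2^\kappa K\lambda^{2\theta}.$$
Then $\tilde u$ solves \eqref{main} at least for $t<\delta$, and $\tilde u(\bar x,0)=1$ at a point $\bar x=(\bar x_1,0)$ with $|\bar x_1|\le1$. Moreover,
$$\rho^{-2s}(\lambda^2-|t^*|)\ge A'\lambda=AM^\mu.$$
Hence the image of $\mathcal N(X^*)$ contains $Z=\overline{B_{2R}}\times[-AM^\mu,0]$.

We check \eqref{hyp} for $\tilde u$ in $Z$. Where $x_1\ge\frac12$, \eqref{growth2} gives $\tilde u\le2^\kappa x_1^\kappa\tilde u\le M$. Since the process stopped at $X^*$,
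\begin{equation}\label{stop}
\tilde u\le2^\kappa\quad\mbox{at every point of $Z$ where }|x_1|^\kappa\tilde u\le1.
\end{equation}
In particular this bound holds on $Z\cap\{x_1=0\}$. Suppose that $\tilde u(x,t)>2^\kappa$ at a point of $Z$ with $0<|x_1|<\frac12$. Then $\tilde u(\cdot,t)$ takes a value in $(2^\kappa,|x_1|^{-\kappa}]$ on the segment from $(0,x')$ to $x$, contrary to \eqref{stop}. By continuity, $\tilde u\le2^\kappa$ in $Z\cap\{|x_1|\le\frac12\}$.

\medskip
\emph{Step 3. The contradiction.}
Let $y\in B_{r_*}(\Lambda e_1)$ and $z=y-(\Lambda-3)e_1\in B_{r_*}(3e_1)$. The pair $(\bar x,z)$ satisfies \eqref{pairs} with $L=5$ and $R_1$. The pair $(z,y)$ satisfies it with $L=\Lambda+2$ and $R_2$. Two applications of Theorem \ref{thm1} give
$$2=1+\tilde u(\bar x,0)\le(1.1)^2\big(1+\tilde u(y,0)\big).$$
So $\tilde u(\cdot,0)>\frac12$ in $B_{r_*}(\Lambda e_1)$, which contradicts \eqref{small}. This proves case (ii).

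\medskip
\emph{Step 4. If $p<p_S$, then \eqref{growth} holds.}
Otherwise there are bounded points $x^k$ with $x_1^k>0$, and times $t_k\to-\infty$, such that $(x_1^k)^\kappa u(x^k,t_k)\to\infty$. Rescaling by \eqref{scale} with $\rho=x_1^k$, we obtain solutions $u_k$ of \eqref{main}, defined up to times tending to $+\infty$, with $u_k(e_1,0)\to\infty$.

Let $\nu=2s/(p-1)$. Choose $j_k\to\infty$ so slowly that $j_ku_k(e_1,0)^{-1/\nu}\to0$. The doubling property \eqref{doubling} gives points $(y^k,\tau_k)\to(e_1,0)$ and numbers $\ell_k\to0$ such that
$$U_k(x,t)=\ell_k^\nu\,u_k(y^k+\ell_kx,\ \tau_k+\ell_k^{2s}t)$$
satisfies $U_k(0,0)=1$, and $U_k\le2$ for $|x|\le j_k$, $|t|\le j_k^{2s}$. Also $HU_k=(y_1^k+\ell_kx_1)U_k^p$. By Lemma \ref{compact}, a subsequence converges to a nontrivial bounded entire solution of $HU=U^p$. This contradicts Lemma \ref{liouville}, and the proof of Theorem \ref{thm2} is finished.\qed

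\section{Appendix}

We begin with \eqref{K1} and \eqref{K2}. Let $g_t^{(m)}$ be the profile of the heat kernel of $(-\Delta)^s$ in $\R^m$. It is known (see \cite{BG} and \cite{BJ}, respectively) that
$$g_t^{(m)}(\rho)\asymp t\,(t^{\frac1{2s}}+\rho)^{-m-2s},\qquad(g_t^{(m)})'(\rho)=-2\pi\rho\,g_t^{(m+2)}(\rho).$$
Together with the scaling identity $-2st\,\partial_tG=nG+x\cdot\nabla G$, these give \eqref{K1}. They also give $0\le-\rho(\log g_t^{(m)})'\le N$ for $m=n$ and $m=n+2$. Hence $g_t(\beta\rho)\ge\beta^{-N}g_t(\rho)$ and $|g_t'(\beta\rho)|\ge\beta^{-N}|g_t'(\rho)|$ for $\beta\ge1$. Integrating the last inequality over $[a,b]$ completes the proof of \eqref{K2}.

In the next two lemmas, $u$ is admissible and $Hu=f$ with $f$ continuous.

\begin{lemma}\label{repr}
For every $\rho>0$ we have $u=\Gamma_\rho*f+h_\rho$, where
$$|D_x^jh_\rho(x,t)|\le C(n,s,j)\,\rho^{-j}\,\T_\rho(x,t),\qquad j\ge0.$$
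\end{lemma}

\begin{proof}
By scaling, let $\rho=1$. Since $HG=\delta_0$, we have $H\Gamma_1=\delta_0-E$ with $E=H(G-\Gamma_1)$. In particular, $E$ is supported in $0\le t\le1$. The function $G-\Gamma_1$ vanishes near the origin and is continuous across $t=0$. By \eqref{K1}, both $D^j_x(G-\Gamma_1)$ and $\partial_tD^j_x(G-\Gamma_1)$ are $O((1+|x|)^{-n-2s})$ for $t\le1$ and every $j$. If a function and its second derivatives have this decay, so does its fractional Laplacian. Thus $|D_x^jE|\le C_j(1+|x|)^{-n-2s}$.

As $\Gamma_1\in L^1$ has compact support in $\{t\ge0\}$, we may convolve the equation with it. This gives $\Gamma_1*f=u-E*u$, and all three terms are continuous. Take $h_1=E*u$.
\end{proof}

The following lemma is a form of Kaplan's test function argument \cite{K}, also used in \cite{CWW}. Here we keep the nonlocal tail.

\begin{lemma}\label{integral}
Let $\rho,\delta,a_0>0$ and $t+\delta\le T$. There is $C=C(n,s,p)$ such that:
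\begin{itemize}
\item[(a)] if $f\ge a_0u^p$ in $B_\rho(x)\times(-\infty,T)$, then
$$\inf_{B_\rho(x)}u(\cdot,t)+\T_\rho(x,t)+\rho^{-n}\iint_{Q_{\rho/2}(x,t)}f\le C\big(a_0\min\{\rho^{2s},\delta\}\big)^{-\frac1{p-1}};$$
\item[(b)] if $f\le0$ in $Q_\rho(x,t)$, then $\rho^{-n}\iint_{Q_{\rho/2}(x,t)}|f|\le C\,\T_\rho(x,t)$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, let $\rho=1$ and $(x,t)=(0,0)$. Put $\varphi=\chi/\int\chi$ and $c=C_{n,s}/2$. Where $\varphi(z)=0$, we have $(-\Delta)^s\varphi(z)\le-2c(1+|z|)^{-n-2s}$. So the set where $(-\Delta)^s\varphi\ge-c(1+|z|)^{-n-2s}$ is a compact subset of $\{\varphi>0\}$. Consequently, for some $C_0>0$,
$$(-\Delta)^s\varphi\le C_0\varphi-c(1+|z|)^{-n-2s}\quad\mbox{in }\R^n.$$
The function $\psi(\tau)=\int u(z,\tau)\varphi(z)\,dz$ is locally absolutely continuous, and
\begin{equation}\label{ode}
\psi'=\int f\varphi-\int u\,(-\Delta)^s\varphi\ge\int f\varphi-C_0\psi+c\int\frac{u(z,\tau)}{(1+|z|)^{n+2s}}\,dz.
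\end{equation}

In case (a), multiply by $e^{C_0\tau}$ and integrate over $(-1,0)$. This bounds the left-hand side of (a) by $C\psi(0)$. By Jensen's inequality, $\psi'\ge a_0\psi^p-C_0\psi$. If $a_0\psi(0)^{p-1}>2C_0$, then $\psi$ increases on $[0,\delta)$ and satisfies $\psi'\ge\frac{a_0}2\psi^p$ there. Since it stays finite, $a_0\psi(0)^{p-1}\le\frac2{(p-1)\delta}$. This proves (a).

In case (b), choose $\tau_0\in(-1,-2^{-2s})$ with $\psi(\tau_0)\le C\T_1(0,0)$. Integrate the equality in \eqref{ode} over $(\tau_0,0)$, and use $\psi(0)\ge0$ and $|(-\Delta)^s\varphi|\le C(1+|z|)^{-n-2s}$.
\end{proof}

\begin{lemma}\label{reg}
There are $\gamma\in(0,1)$ and $q\ge1$, depending only on $s,p$, with the following property. If $u$ solves \eqref{main}, $M\ge1$, $u\le M$ in $Q_{1/4}(x,t)$, and $|x_1|+\T_1(x,t)\le C_1$, then
$$\|u(\cdot,t)\|_{C^{1,\gamma}(B_{1/8}(x))}\le C(n,s,p,C_1)\,M^q.$$
\end{lemma}

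\begin{proof}
Fix an irrational $\epsilon\in(0,s]$, and let $k$ be the least integer with $k\epsilon>1$. Take strictly nested cylinders $Q_{1/4}(x,t)=Q^0\supset\dots\supset Q^k=Q_{1/8}(x,t)$ with vertex $(x,t)$, and fix $\rho$ small compared with the gaps between them. Let $\Delta_y$ be the difference operator with spatial step $y$. By \eqref{K1},
$$\|\Delta_y\Gamma_\rho\|_{L^1}\le C\int_0^1\min\{1,|y|\sigma^{-\frac1{2s}}\}\,d\sigma\le C|y|^\epsilon.$$

Suppose that $j<k$ and that $u$ is bounded by $CM^{1+j(p-1)}$ in $L_t^\infty C_x^{j\epsilon}(Q^j)$. This is true for $j=0$. Then $F=x_1u^p$ is bounded by $CM^{1+(j+1)(p-1)}$ in the same space. By Lemma \ref{repr},
$$|\Delta_y^2u|\le|\Delta_y\Gamma_\rho*\Delta_yF|+|\Delta_y^2h_\rho|\le CM^{1+(j+1)(p-1)}|y|^{(j+1)\epsilon}$$
for small $y$, in a cylinder slightly larger than $Q^{j+1}$. Second differences characterize the H\"older spaces of order in $(0,2)\setminus\{1\}$, so the bound holds for $j+1$. The lemma follows with $\gamma=k\epsilon-1$ and $q=1+k(p-1)$.
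\end{proof}

The rest of the Appendix is needed only for case (i) of Theorem \ref{thm2}. Let
$$\nu=\frac{2s}{p-1},\qquad\Cy_\rho(x,t)=\overline{B_\rho(x)}\times[t-\rho^{2s},t+\rho^{2s}],\qquad\Cy_\rho=\Cy_\rho(0,0).$$
We use the doubling property of \cite{PQS} in the following form. There is $C_*=C_*(s,p)$ such that, if $u$ is continuous on $\Cy_{C_*j\ell}(X)$ and $u(X)\ge\ell^{-\nu}$, then there are $Y$ and $\ell'\le\ell$ with
\begin{equation}\label{doubling}
u(Y)=(\ell')^{-\nu},\qquad u\le2u(Y)\ \mbox{ on }\ \Cy_{j\ell'}(Y)\subset\Cy_{C_*j\ell}(X).
\end{equation}
To see this, start at $X$ and, whenever the upper bound fails, pass to a point violating it. The scales decrease geometrically, so the points remain in $\Cy_{C_*j\ell}(X)$, and the process stops by continuity.

\begin{lemma}\label{compact}
Let $U_k$ be solutions of $HU_k=a_k(x)U_k^p$ for $t<T_k$, where $T_k\to\infty$ and the continuous functions $a_k$ tend to $1$ locally uniformly. Assume that $U_k(0,0)=1$ and $U_k\le2$ on $\Cy_{j_k}$, with $j_k\to\infty$. Then a subsequence converges locally uniformly to an entire solution of $HU=U^p$ with $U(0,0)=1$ and $U\le2$.
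\end{lemma}

\begin{proof}
Fix a compact set and $\rho>0$. For large $k$, Lemma \ref{integral}(a) shows that the tails of $U_k$ satisfy $\T_\rho\le C(n,s,p)\rho^{-\nu}$ on this set. By Lemma \ref{repr}, $U_k$ differs there by at most $C\rho^{-\nu}$ from $\Gamma_\rho*(a_kU_k^p)$. These convolutions are equicontinuous, because $\Gamma_\rho\in L^1$ has compact support. Since $\rho$ is arbitrary, a subsequence of $U_k$ converges locally uniformly. The same tail bound gives
$$\limsup_{k\to\infty}\int_I\int_{|z|>\rho}\frac{U_k}{|z|^{n+2s}}\,dz\,d\tau\le C\rho^{-\nu}$$
for every bounded interval $I$ and all large $\rho$. We can therefore pass to the limit in the equation.
\end{proof}

The proof of the last lemma adapts the method that Guo, Ouyang and Xie \cite{GOX} introduced for $(\partial_t-\Delta)^s$: superlevel sets are controlled by the energy dissipation. We use an integrable weight in place of their extension and iteration.

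\begin{lemma}\label{liouville}
If $1<p<p_S$, every bounded entire solution of $HU=U^p$ is zero.
\end{lemma}

\begin{proof}
By \cite[Theorems 1.1 and 1.3]{FR}, a bounded solution of $HU=f$ in $\R^{n+1}$ is uniformly H\"older continuous if $f$ is bounded. If $f$ is also uniformly H\"older continuous, then $U_t$ is bounded and continuous, and $U(\cdot,t)$ is bounded in $C^{2s+\epsilon}(\R^n)$ for some $\epsilon>0$. Both statements apply here, and they justify the computations below.

\medskip
\emph{Step 1. Stationary solutions vanish.}
If $U=U(x)$, Lemma \ref{integral}(a) gives
$$\T_\rho(x,0)+\rho^{2s-n}\int_{B_{\rho/2}(x)}U^p\le C\rho^{-\nu}.$$
For $n\le2s$ this forces $U=0$. For $n>2s$, letting $\rho\to\infty$ in Lemma \ref{repr} gives $U(x)=c\int|x-z|^{2s-n}U^p(z)\,dz$ with $c>0$. By \cite[Theorem 1.4]{Li}, this equation has no positive locally bounded solution when $n\ge1$, $2s<n$ and $p<p_S$. So again $U=0$.

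\medskip
\emph{Step 2. Superlevel sets.}
Let
$$\zeta=(1+|x|^2)^{-\frac{n+2s}4}(1+t^2)^{-\frac12},\qquad D=\iint\zeta^2U_t^2<\infty,\qquad\omega=2\nu+2s-n.$$
Then $\omega>0$, since $p<p_S$. From now on constants depend only on $n,s,p$.

There is $j$ such that every bounded entire solution with $U(0,0)=1$ and $U\le2$ on $\Cy_j$ satisfies $\iint_{\Cy_j}U_t^2\ge1/j$. Otherwise Lemma \ref{compact} would produce a nontrivial stationary solution. The rescaled solutions $U_\ell=\ell^\nu U(\ell x,\ell^{2s}t)$ satisfy
\begin{equation}\label{diss}
\iint_{\Cy_\rho}(\partial_tU_\ell)^2=\ell^\omega\iint_{\Cy_{\rho\ell}}U_t^2.
\end{equation}
Let $\lambda=\ell^{-\nu}\ge1$. If $U(X)>\lambda$, then \eqref{doubling} and \eqref{diss} give
$$\iint_{\Cy_{C_*j\ell}(X)}U_t^2\ge\frac{(\ell')^{-\omega}}j\ge\frac{\ell^{-\omega}}j.$$
Multiply by $\zeta^2(X)$ and integrate over $\{U>\lambda\}$. Since $\ell\le1$, the values of $\zeta$ on $\Cy_{C_*j\ell}(X)$ are comparable, and Fubini's theorem yields
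\begin{equation}\label{level}
\iint_{\{U>\lambda\}}\zeta^2\le C\ell^{\omega+n+2s}D=C\lambda^{-2p}D.
\end{equation}

\emph{Step 3. An energy inequality.}
We show that
\begin{equation}\label{energy}
D\le C\mathcal E,\qquad\mathcal E:=\iint\zeta^2(U^2+U^{p+1}).
\end{equation}
The product rule reads $H(fg)=fHg+gHf-\mathcal B(f,g)$, where
$$\mathcal B(f,g)(x)=C_{n,s}\int\frac{(f(x)-f(z))(g(x)-g(z))}{|x-z|^{n+2s}}\,dz.$$
We have $|\zeta_t|+|\nabla\zeta|+|D^2\zeta|\le C\zeta$ and $\int_{|x-z|>1}\zeta^2(z,t)|x-z|^{-n-2s}\,dz\le C\zeta^2(x,t)$. It follows that
$$|(-\Delta)^s\zeta|\le C\zeta,\qquad\mathcal B(\zeta,\zeta)+|(-\Delta)^s\zeta^2|\le C\zeta^2.$$
Testing $H(U^2)=2U^{p+1}-\mathcal B(U,U)$ with $\zeta^2$ gives $\iint\zeta^2\mathcal B(U,U)\le C\mathcal E$. The function $V=\zeta U$ satisfies
$$HV=\zeta U^p+f,\qquad f=UH\zeta-\mathcal B(\zeta,U).$$
Since $\mathcal B(\zeta,U)^2\le\mathcal B(\zeta,\zeta)\mathcal B(U,U)$, we get $\iint f^2\le C\mathcal E$. The functions $V$, $V_t$ and $(-\Delta)^sV$ belong to $L^2(\R^{n+1})$, and $\iint V_t(-\Delta)^sV=0$ by Plancherel's theorem. Multiplying the equation by $V_t$, we find
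$$\iint V_t^2=\frac{p-1}{p+1}\iint\zeta\zeta_tU^{p+1}+\iint fV_t.$$
Hence $\iint V_t^2\le C\mathcal E$, and \eqref{energy} follows from $\zeta U_t=V_t-\zeta_tU$.

\medskip
\emph{Step 4. Conclusion.}
By \eqref{energy}, \eqref{level} and the integrability of $\zeta^2$, for every $\lambda_0\ge1$,
$$D\le C\lambda_0^{p+1}+CD\int_{\lambda_0}^\infty\lambda^{-p}\,d\lambda.$$
Taking $\lambda_0$ large gives $D\le C(n,s,p)$ for every bounded entire solution. Apply this to $U_\ell$. By \eqref{diss}, $\iint_{\Cy_\ell}U_t^2\le C\ell^{-\omega}$, which tends to $0$ as $\ell\to\infty$. Thus $U$ is stationary, and $U=0$ by Step 1.
\end{proof}

\end{document}
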